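\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assump}[theorem]{Assumption}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mc}{\mathcal}

\title{A short proof of the cluster growth limit in the
Erd\H{o}s-R\'{e}nyi forest fire model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the forest fire model of R\'{a}th and T\'{o}th, edges arrive as in the
dynamical Erd\H{o}s-R\'{e}nyi graph, and a cluster loses all of its edges when
it is struck by lightning. Crane, Freeman and T\'{o}th proved that the size of
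the cluster of a tagged vertex converges to a branching process $C$ that
restarts from $1$ whenever it explodes.

We give a short proof of their theorem, under the same hypotheses. We run the
finite model and $C$ from the same Poisson clocks and bound the expected number
of rings that could separate them. No generating functions or characteristic
curves are needed. The distribution of $C_t$, whose identification is the
longest step of the original proof, is obtained as a corollary.
\end{abstract}

\section{Introduction}
\label{introsec}

In a forest fire model, clusters grow by merging and are destroyed by rare
lightning strikes. Since the work of Drossel and Schwabl \cite{DS1992}, such
models have been studied as examples of self-organized criticality. R\'{a}th and
T\'{o}th \cite{RT2009} established this behaviour on the complete graph, by
finding the limit of the empirical distribution of cluster sizes.

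Starting from that result, Crane, Freeman and T\'{o}th \cite{CFT2015} determined
the limiting history of a single cluster. The difficulty is that the two
processes to be compared return to $1$ for different reasons: the finite cluster
is hit by lightning, whereas the limit explodes. One has to show that they
return at nearly the same time, on every occasion. The purpose of this paper is
to do so by one first moment estimate.

We recall the model in Section \ref{modelsec} and state the theorem in Section
\ref{taggedsec}. Section \ref{litsec} compares the two proofs.

\subsection{The Forest Fire Model on the Complete Graph}
\label{modelsec}

The model $(\mc{Z}^n_t)_{t\ge0}$ is a Markov chain whose states are multigraphs
on $[n]=\{1,\dots,n\}$. It has a deterministic initial state and two kinds of
transition.
\begin{itemize}
\item For each unordered pair of vertices, possibly equal, an edge joining them
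is added at rate $1/n$.
\item Each vertex has a \emph{fire clock} of rate $\lambda_n$. When it rings,
the cluster (connected component) of that vertex \emph{burns}, meaning that its
edges are deleted.
\end{itemize}
All paths are taken to be right-continuous. Write $v^n_l(t)$ for the proportion
of vertices whose cluster has size $l$ at time $t$. The hypotheses of
\cite{CFT2015}, which are in force throughout, are as follows.

\begin{assump}\label{hyp}
As $n\to\infty$ we have $\lambda_n\to0$, $n\lambda_n\to\infty$ and
$v^n_l(0)\to v_l(0)$ for each $l$, where $(v_l(0))$ is a probability
distribution on $\N=\{1,2,\dots\}$ with $\sum_l l^3v_l(0)<\infty$.
\end{assump}

The next theorem supplies the environment in which the limiting process is
defined. It is the starting point of \cite{CFT2015}, and it is the only result
about the model that we quote.

\begin{theorem}[{R\'{a}th and T\'{o}th \cite[Theorems 1 and 2]{RT2009}}]
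\label{RT}
The equations
\begin{equation}\label{ffeq}
\frac{dv_k(t)}{dt}=\frac k2\sum_{l=1}^{k-1}v_l(t)v_{k-l}(t)-kv_k(t)\quad(k\ge2),
\qquad\quad\sum_{l=1}^\infty v_l(t)=1
\end{equation}
have a unique solution with initial value $(v_l(0))$. Each $v_l$ is continuous
and non-negative. For every fixed $t\ge0$ and $l\in\N$,
\begin{equation}\label{fixedtime}
v^n_l(t)\to v_l(t)\quad\text{in probability as }n\to\infty.
\end{equation}
\end{theorem}

In \cite{RT2009} graphs are simple and paths are left-continuous. Neither
convention affects the law of $v^n_l(t)$.

\subsection{The Tagged Cluster}
\label{taggedsec}

Let $p$ be uniform on $[n]$ and independent of $\mc{Z}^n$. We call its cluster
the \emph{tagged cluster} and denote its size at time $t$ by $C^n_t$. By
\eqref{fixedtime} and bounded convergence,
\begin{equation}\label{marginal}
\Prob[C^n_t=l]=\E[v^n_l(t)]\to v_l(t)\quad\text{as }n\to\infty.
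\end{equation}

Each vertex of a small cluster acquires edges at rate about $1$, and the far end
of a new edge lies in a cluster of size $l$ with probability about $v_l(t)$.
Only very large clusters are likely to burn. This suggests the following limit.

\begin{defn}\label{Cdef}
The Markov process $C$ on $\N$ has initial distribution $(v_l(0))$. At time $t$
it jumps from $k$ to $k+l$ at rate $kv_l(t)$. If its jump times increase to a
finite limit $t$, we say that it explodes at $t$, and it restarts from $C_t=1$.
\end{defn}

Let $E$ be the set $\N$ with the metric $d_E(i,j)=|g(i)-g(j)|$, where $g(1)=0$
and $g(i)=1/i$ for $i\ge2$. Large integers are close to $1$ in $E$. Thus $C$ is
c\`{a}dl\`{a}g in $E$ and continuous at its explosion times; it is the process
of \cite[Definition 1.6]{CFT2015}. The result that we reprove is the main
theorem of that paper.

\begin{theorem}[{Crane, Freeman and T\'{o}th \cite[Theorem 1.7]{CFT2015}}]
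\label{main}
The processes $C^n$, $n\in\N$, and $C$ can be coupled so that, for all
$\epsilon>0$ and $T>0$,
\[
\lim_{n\to\infty}
\Prob\bigg[\sup_{t\in[0,T]}d_E(C^n_t,C_t)>\epsilon\bigg]=0.
\]
\end{theorem}

We will deduce the following from Theorem \ref{main}. In \cite{CFT2015} the
deduction runs in the opposite direction.

\begin{prop}[{\cite[Proposition 1.9]{CFT2015}}]\label{law}
For every $t\ge0$, the distribution of $C_t$ is $(v_l(t))_{l\in\N}$.
\end{prop}

\subsection{Plan of the paper}

In Section \ref{couplingsec} we build $C$ and all of the $\mc{Z}^n$ from one
family of clocks. In Section \ref{convsec} we bound the probability that $C^n$
and $C$ separate, and then prove Theorem \ref{main} and Proposition \ref{law}.

\subsection{Relationship to earlier work}
\label{litsec}

The process $C$ is studied further in \cite{C2018,CRY2021}, but we know of no
proof of Theorem \ref{main} other than the original. That proof has three
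stages. Section 2 of \cite{CFT2015} makes \eqref{fixedtime} locally uniform in
time. Section 3 proves Proposition \ref{law}, by constructing characteristic
curves for a controlled Burgers equation and using singularity estimates from
\cite{RT2009}. Section 4 defines a coupling case by case in terms of a cutoff
$K$, and follows it through successive cycles of growth and burning.

Several of our ingredients come from that last stage: sampling both increments
with one uniform variable, cutting off at $K$, using $\sum_l v_l(t)=1$ to limit
the time that $C^n$ spends above $K$, and letting one process wait for the other
in state $1$. The description of a tagged particle in a coagulating system by
means of a Poisson random measure is due to Deaconu, Fournier and Tanr\'{e}
\cite{DFT2002}, who work up to the gelation time. Driving a particle and its
mean field limit with the same noise is a classical device; see Sznitman
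\cite{S1991}.

Three changes shorten the argument. First, Proposition \ref{law} is used in the
original proof only to show that $C$ spends little time above $K$. For this it
is enough that each $C_t$ is finite, which is true by construction. Second, we
count bad rings in expectation, so every error after time $0$ is an integral
over time and \eqref{fixedtime} suffices. These two observations remove the
first two stages. Third, we identify all sizes above $K$ with $1$. Explosions
and large fires are then not jumps at all, so there are no cycles to follow, and
the coupling itself need not mention $K$.

The interpretation of the characteristic curves in \cite{CFT2015}, and the fact
that $C$ explodes infinitely often, are separate results. We neither use nor
reprove them.

\section{Coupling}
\label{couplingsec}

Take the following independent objects:
\begin{itemize}
\item a uniform random variable $U$ on $(0,1)$;
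\item for each $i\in\N$, a Poisson process of rate $1$, called \emph{clock $i$},
whose rings carry independent uniform marks in $(0,1)$;
\item for each $n$, the $n$ fire clocks of $\mc{Z}^n$.
\end{itemize}
We discard the null event on which two rings coincide. A mark $u\in(0,1)$ is
turned into a cluster size by the quantile functions
\[
Q_t(u)=\min\Big\{k:u\le\sum_{l\le k}v_l(t)\Big\},\qquad
Q^n_t(u)=\min\Big\{k:u\le\sum_{l\le k}v^n_l(t)\Big\}.
\]
By \eqref{ffeq}, $Q_t(u)$ is finite, and it has distribution $(v_l(t))$ when $u$
is uniform.

\subsection{The limiting process}

Set $C_0=Q_0(U)$. In state $k$, wait for the next ring of one of the clocks
$1,\dots,k$. If it occurs at time $t$ with mark $u$, jump to $k+Q_t(u)$. At an
explosion, restart from $1$. The jump and explosion times are stopping times, so
the strong Markov property of the clocks shows that this is the process of
Definition \ref{Cdef}.

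Clock $1$ must ring between any two explosions, so a bounded time interval
contains only finitely many of them. Therefore
\begin{equation}\label{finite}
C_t\text{ is defined and finite for every }t\ge0.
\end{equation}
We write $C_{t-}$ for the left limit in $\N\cup\{\infty\}$, which is $\infty$ at
an explosion time.

\subsection{The finite model}

Given the current graph, list its vertices as $b_1,\dots,b_n$ in non-decreasing
order of cluster size. Call $b_{\lceil nu\rceil}$ the \emph{target} of
$u\in(0,1)$. The target of a uniform mark is a uniform vertex. Let $p$ be the
target of $U$ in the initial graph.

We also list the vertices as $a_1,\dots,a_n$, with those of the current cluster
of $p$ first. In both lists, ties are broken by vertex label. When clock
$i\le n$ rings and the target of its mark is $a_j$, we add an edge between $a_i$
and $a_j$ if $j\ge i$, and do nothing if $j<i$. Clocks $i>n$ are ignored, and
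the fire clocks act as usual. This defines $\mc{Z}^n$ and $C^n$.

\begin{lemma}\label{construction}
The pair $(\mc{Z}^n,p)$ has the law specified in Section \ref{introsec}, and
$C^n_0=Q^n_0(U)$. If clock $i$ rings at time $t$ with mark $u$, then
\[
C^n_t-C^n_{t-}=
\begin{cases}
Q^n_{t-}(u)&\text{if $i\le C^n_{t-}$ and the target is outside the tagged
cluster,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
The vertex $p$ is uniform and independent of the clocks. Condition on it. For
$i\le j$, the pair $\{a_i,a_j\}$ receives an edge exactly when clock $i$ rings
with target $a_j$, which happens at rate $1/n$. So $\mc{Z}^n$ has the law of the
forest fire model whatever the value of $p$, and is therefore independent of
$p$.

At time $t$, the cluster of $b_{\lceil nu\rceil}$ has size at most $k$ if and
only if $\lceil nu\rceil\le n\sum_{l\le k}v^n_l(t)$. The right-hand side is an
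integer, so this cluster has size $Q^n_t(u)$. In particular $C^n_0=Q^n_0(U)$.

If $i>C^n_{t-}$, an edge added by clock $i$ has neither end in the tagged
cluster. If $i\le C^n_{t-}$, then $a_i$ is in the tagged cluster. A target
inside that cluster leaves its size unchanged. A target $a_j$ outside it has
$j>i$, so the edge is added and the two clusters merge.
\end{proof}

\section{Convergence of the Tagged Cluster}
\label{convsec}

We measure the difference between the two environments by
\[
\delta_n(t)=\int_0^1\Prob\big[Q^n_t(u)\ne Q_t(u)\big]\,du.
\]
Fix $t$. For all but countably many $u$, there is a $k$ with
$\sum_{l<k}v_l(t)<u<\sum_{l\le k}v_l(t)$. By \eqref{fixedtime}, with probability
tending to $1$ the same inequalities hold for $v^n(t)$, and then
$Q^n_t(u)=k=Q_t(u)$. By bounded convergence,
\begin{equation}\label{delta}
\delta_n(t)\to0\quad\text{as }n\to\infty,\text{ for each }t\ge0.
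\end{equation}

We will use the compensation formula for a marked Poisson process (see
\cite[Chapter VIII]{B1981}). If one of our clocks has rate $r$, and $H(t,u)\ge0$
is predictable for the filtration generated by $U$ and all the rings and marks,
then
\begin{equation}\label{compensation}
\E\bigg[\sum_{\text{rings }(t,u),\ t\le T}H(t,u)\bigg]
=r\,\E\bigg[\int_0^T\!\!\int_0^1H(t,u)\,du\,dt\bigg].
\end{equation}
For a fire clock, $H$ is a function of $t$ alone.

\begin{lemma}\label{estimate}
For all $n,K\in\N$ and $T>0$,
\begin{align*}
\Prob\bigg[\sup_{t\in[0,T]}d_E(C^n_t,C_t)>\frac1K\bigg]
&\le\delta_n(0)+K\lambda_nT+\frac{K^2T}{n}+K\int_0^T\delta_n(t)\,dt\\
&\qquad+\int_0^T\big(\Prob[C^n_t>K]+\Prob[C_t>K]\big)\,dt.
\end{align*}
\end{lemma}

\begin{proof}
Let $f(k)=k$ for $k\le K$ and $f(k)=1$ for $K<k\le\infty$, and set
\[
\tau=\inf\{t\ge0:f(C^n_t)\ne f(C_t)\}.
\]
If $f(i)=f(j)$, then either $i=j$ or both $g(i)$ and $g(j)$ lie in $[0,1/K]$. In
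either case $d_E(i,j)\le1/K$, so it suffices to bound $\Prob[\tau\le T]$.

From a size above $K$, each of $C^n$ and $C$ can only grow or return to $1$, and
neither move changes $f$. Hence \emph{$f(C^n)$ can jump at $t$ only if
$C^n_{t-}\le K$, and $f(C)$ only if $C_{t-}\le K$.} Both are right-continuous
step functions, since $f(C)$ jumps at most $K$ times between explosions. In
particular,
\[
\Prob[\tau=0]\le\Prob[Q^n_0(U)\ne Q_0(U)]=\delta_n(0).
\]
We claim that if $0<\tau<\infty$, then one of the following occurs at $t=\tau$.
\begin{itemize}
\item[(a)] The tagged cluster burns, and $C^n_{t-}\le K$.
\item[(b)] A clock $i\le K$ rings with its target in the tagged cluster, and
$C^n_{t-}\le K$.
\item[(c)] A clock $i\le K$ rings with a mark $u$ such that
$Q^n_{t-}(u)\ne Q_t(u)$.
\item[(d)] Clock $1$ rings, and $\max(C^n_{t-},C_{t-})>K$.
\end{itemize}

To see this, let $k$ be the common value of $f(C^n_{\tau-})$ and $f(C_{\tau-})$.
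At least one of $f(C^n)$ and $f(C)$ jumps at $\tau$. The corresponding size just
before $\tau$ is at most $K$, and so equals $k$. Unless (a) occurs, the jump is
therefore caused by a ring of some clock $i\le k$. If
$\max(C^n_{\tau-},C_{\tau-})>K$, then $k=1$ and we have (d). Otherwise
$C^n_{\tau-}=C_{\tau-}=k\le K$, and the two processes must have different
increments at $\tau$. By Lemma \ref{construction}, this forces (b) or (c). The
claim is proved.

Thus $\Prob[0<\tau\le T]$ is at most the expected number of times in $(0,T]$ at
which one of (a)--(d) occurs. We count all such times, whether before or after
$\tau$. The conditions involve only the mark and left limits, so
\eqref{compensation} applies. In the resulting integrals, left limits may be
replaced by values, since they differ at only countably many times. The expected
numbers for (a), (b), (c) and (d) are then at most
\[
K\lambda_nT,\qquad K\cdot\frac Kn\,T,\qquad K\int_0^T\delta_n(t)\,dt,\qquad
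\int_0^T\Prob[\max(C^n_t,C_t)>K]\,dt,
\]
respectively. Adding these to $\delta_n(0)$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Use the coupling of Section \ref{couplingsec}. Fix $K\ge1/\epsilon$ and let
$n\to\infty$ in Lemma \ref{estimate}. The first four terms vanish, by
$\lambda_n\to0$, \eqref{delta} and bounded convergence. By \eqref{marginal},
$\Prob[C^n_t>K]\to1-\sum_{l\le K}v_l(t)$. Hence
\[
\limsup_{n\to\infty}\Prob\bigg[\sup_{t\in[0,T]}d_E(C^n_t,C_t)>\epsilon\bigg]
\le\int_0^T\Big(1-\sum_{l\le K}v_l(t)+\Prob[C_t>K]\Big)\,dt.
\]
The left-hand side does not depend on $K$. The integrand lies in $[0,2]$, and by
\eqref{ffeq} and \eqref{finite} it tends to $0$ for each $t$ as $K\to\infty$.
Bounded convergence completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{law}]
For $l\ge2$ the indicator of $\{l\}$ is continuous on $E$. Theorem \ref{main}
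and \eqref{marginal} therefore give
$\Prob[C_t=l]=\lim_n\Prob[C^n_t=l]=v_l(t)$. Both distributions have total mass
$1$, so they also agree at $l=1$.
\end{proof}

\begin{remark}
The proof uses only that $\lambda_n\to0$ and that \eqref{fixedtime} holds for
some deterministic probability distributions $(v_l(t))_{l\in\N}$, measurable in
$t$. The differential equations in \eqref{ffeq} play no part. The third moment
condition and the condition $n\lambda_n\to\infty$ enter only through Theorem
\ref{RT}.
\end{remark}

\end{document}
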